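\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\eq#1{(\ref{#1})}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pf}{\noindent{\it Proof \ }}
\newcommand{\epf}{{$\quad$ \hfill $\Box$}\medskip}

\def\de{\delta}
\def\pa{\partial}
\def\ep{\epsilon}
\def\la{\lambda}
\def\bla{{\bar\lambda}}
\def\L{\Lambda}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cU{\mathcal{U}}
\def\bL{\bar{L}}
\def\bX{\bar{X}}
\def\bu{\bar{u}}
\def\su{\mathsf{u}}
\def\sv{\mathsf{v}}
\def\lb{[\![}
\def\rb{]\!]}
\def\wh{\widehat}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Extended two-dimensional Toda hierarchy]{The dispersive extended two--dimensional Toda hierarchy}
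\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a bi-Hamiltonian, tau-symmetric extension of the two-dimensional Toda hierarchy whose dispersionless limit is the whole principal hierarchy of the infinite-dimensional Frobenius manifold of Carlet, Dubrovin and Mertens. This solves a problem of Carlet and Mertens. We prove that the extension is uniquely determined by the $R$-matrix Poisson pencil and that it is quasi-trivial.
\end{abstract}
\maketitle

\section{Introduction}

The two-dimensional Toda lattice \cite{mikhailov} is a basic example of an integrable equation with two space variables. Ueno and Takasaki \cite{ut} embedded it in a hierarchy of Lax equations for two difference operators $L$, $\bL$, generated by the powers $L^q$ and $\bL^q$. Carlet \cite{carlet} found compatible Poisson brackets for this hierarchy by means of an $R$-matrix. From a variant of that $R$-matrix Wu \cite{wu} obtained a Poisson pencil for each pair $(N,M)$ of orders of the two operators.

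In one space dimension such a pencil is the starting point of the theory of Dubrovin and Zhang \cite{dz}. Its dispersionless limit is described by a Frobenius manifold, which carries a complete family of commuting flows, the principal hierarchy. The integrable system is a dispersive deformation of this family. The familiar Lax equations may give only a part of it: for the one-dimensional Toda lattice half of the flows are missing, and they are supplied by the extended Toda hierarchy \cite{cdz}.

Carlet, Dubrovin and Mertens \cite{cdm} proposed to carry this theory over to two space dimensions, and constructed an infinite-dimensional Frobenius manifold for the two-dimensional Toda lattice. Its principal hierarchy was computed by Carlet and Mertens \cite{cm}. It has infinitely many sequences of flows, while the Ueno--Takasaki hierarchy has two. In \cite{cm} the construction of a dispersive version of this larger hierarchy is singled out as the most important open problem in this direction. Other infinite-dimensional Frobenius manifolds of the same type are now known \cite{wx,wz,mwz}. To our knowledge, a dispersive deformation of the whole principal hierarchy has not been obtained for any of them.

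The dispersionless flows are generated by functions $\phi(\la,\bla)$ of both Lax symbols, with poles and logarithms, so one has to give a meaning to such functions of two non-commuting operators. Flows generated by the products $L^i\bL^j$ were proposed by Bonora and Xiong \cite{bx} and by Adler and van Moerbeke \cite{avm}. We will see that already the flow of $L\bL$ is not bi-Hamiltonian. The bi-Hamiltonian recursion does not solve the problem either, because it breaks down in infinitely many of the sequences.

We show that the correct prescription is the totally symmetric, or Weyl, ordering. For all $(N,M)$, and to all orders in the formal dispersion parameter $\ep$, we prove the following.
\begin{enumerate}
\item The Lax flows generated by Weyl ordered holomorphic functions of $L$ and $\bL$ commute (Theorem \ref{t-lax}).
\item They are tau-symmetric, and their Hamiltonian formulation with respect to the two $R$-matrix brackets has exactly the dispersionless form (Theorem \ref{t-ham}). For $N=M=1$ this gives the dispersive extended two-dimensional Toda hierarchy, including all logarithmic and resonant flows (Theorem \ref{t-main}).
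\item A bi-Hamiltonian flow of the pencil is determined by its dispersionless limit, so the extension is unique (Theorem \ref{t-uniq}).
\item A single quasi-Miura transformation takes all the flows to their dispersionless limits (Theorem \ref{t-quasi}).
\end{enumerate}
For semisimple pencils with finitely many fields, statements of this kind were proved by Dubrovin, Liu and Zhang \cite{dlz1,dlz2} using canonical coordinates. Here the canonical coordinates form a continuous family \cite{cdm} and we argue differently. For (1) and (2) we reduce every identity to the case of powers of $L+b\bL$, $b\in\C$. For (3) and (4) we show that the dispersionless flows act transitively on generic jets, and we use Wermer's theorem on polynomial hulls of curves \cite{wermer}.

Two of the ingredients have a history. Integrals obtained from a linear pencil of matrices go back to Manakov \cite{manakov}, and Ben Abdeljelil \cite{ba} used the pencil of the two Lax matrices to prove the integrability of the finite-dimensional 2-Toda lattice. The Weyl functional calculus is classical \cite{anderson}, and expansions like the one in Lemma \ref{l-weyl} can be found in \cite{gs}.

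Sections 2 and 3 fix the setting and recall the dispersionless hierarchy and the Poisson pencil. Section 4 contains the identities for the Weyl ordering. The Lax and the Hamiltonian form of the extended flows are obtained in Sections 5 and 6. Uniqueness is proved in Section 7. Section 8 treats quasi-triviality and the solutions given by string equations, and Section 9 lists some questions that remain open.

\section{The two-dimensional Toda hierarchy and its dispersionless extension}

Let $\cH$ be the space of functions $f=\sum_k f_kz^k$ holomorphic near the circle $|z|=1$, with its usual inductive limit topology. Subscripts such as $\geq k$ denote truncations of the Laurent series and the corresponding subspaces. We put
\[
f_+=f_{\geq0},\qquad f_-=f_{<0},\qquad \res f=f_0,\qquad f'=z\pa_zf .
\]
Fix $N,M\geq1$ and let $\cM$ be the affine space of pairs $u=(\la,\bla)\in\cH^2$ of the form
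\begin{equation}\label{symb}
\la=z^N+\sum_{k<N}u_kz^k,\qquad \bla=\sum_{k\geq-M}\bu_kz^k .
\end{equation}
Its tangent space is $V=\cH_{<N}\oplus\cH_{\geq-M}$. The bar never means complex conjugation. We write $w=\la+\bla$.

Let $u$ depend on a variable $x$. A {\it differential polynomial} of degree $m$ on an open set $\cU\subset\cM$ is a finite sum of terms
\[
a(u)[\pa_x^{k_1}u,\dots,\pa_x^{k_r}u],\qquad k_i\geq1,\quad k_1+\dots+k_r=m .
\]
Here $a$ takes values in $\C$, $\cH$ or $\cH^2$, is multilinear in the bracketed arguments, and is holomorphic, that is, continuous and holomorphic on complex lines. No locality in $z$ is assumed. A {\it vector field} is a differential polynomial with values in $V$. The linearization and the Lie bracket are
\[
DA(B)=\frac{d}{ds}A(u+sB)\Big|_{s=0},\qquad \lb A,B\rb=DB(A)-DA(B).
\]
Since $\pa_x^k(xu_x)=x\pa_x^{k+1}u+k\pa_x^ku$, every homogeneous function $A$ of degree $m$ of the jet of $u$ satisfies
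\begin{equation}\label{euler}
DA(u_x)=\pa_xA,\qquad DA(xu_x)=x\pa_xA+mA .
\end{equation}

Let $\L=e^{\ep\pa_x}$. We identify the difference operator $\L^{k/2}a(x)\L^{k/2}$ with the symbol $a(x)z^k$. Composition becomes the Moyal product
\[
f*g=f\exp\Big(\frac\ep2\big(\overleftarrow{z\pa_z}\,\overrightarrow{\pa_x}-\overleftarrow{\pa_x}\,\overrightarrow{z\pa_z}\big)\Big)g .
\]
It is defined for arbitrary power series in $\ep$ whose coefficients are smooth $\cH$-valued functions of $x$. The symbols with values in $\cH_+$, and those with values in $\cH_-$, form subalgebras. For the commutator $[f,g]=f*g-g*f$ the series $\ep^{-1}[f,g]$ is even in $\ep$, with leading term
\[
\{f,g\}=f'g_x-g'f_x .
\]
For periodic symbols we put $\tr f=\int\res f\,dx$. Then $\tr (f*g)=\tr(fg)$, so commutators have zero trace.

We write $L,\bL$ for $\la,\bla$ regarded as elements of this algebra, and omit the sign $*$ in products involving them. For $N=M=1$ the Ueno--Takasaki hierarchy reads
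\begin{equation}\label{ut}
\begin{aligned}
\ep L_{t_q}&=[(L^q)_+,L], &\qquad \ep\bL_{t_q}&=[(L^q)_+,\bL],\\
\ep L_{\bar t_q}&=[(\bL^q)_-,L], & \ep\bL_{\bar t_q}&=[(\bL^q)_-,\bL].
\end{aligned}
\end{equation}

An {\it admissible function} $\phi$ on $\cU$ assigns to each $u\in\cU$ and each $z$ on the circle a germ of a holomorphic function at the point $(\la(z),\bla(z))\in\C^2$. We require that, locally in $(u,z)$, these germs come from one holomorphic function. Polynomials are admissible on $\cM$. The composition $\phi(\la,\bla)\in\cH$, also denoted by $\phi$, depends holomorphically on $u$. It defines the vector field of degree one
\begin{equation}\label{Z}
Z_\phi=\big(\{-\phi_-,\la\},\{\phi_+,\bla\}\big).
\end{equation}
The following two operators act on admissible functions:
\[
e=\pa_{\bla}-\pa_\la,\qquad E=\la\pa_\la+\bla\pa_{\bla}.
\]

Let now $N=M=1$. Let $\cM_1\subset\cM$ be the open set where $\la$, $\bla$, $w$ do not vanish on the circle and have winding numbers $1,-1,1$. For $p\geq0$ set $c_p=1+\frac12+\dots+\frac1p$, with $c_0=0$, and
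\begin{equation}\label{Q}
\begin{aligned}
Q_{\alpha,p}&=-\frac{w^{\alpha+1}}{\alpha+1}\,\frac{(\bla-\la)^p}{2^pp!}\qquad(\alpha\in\Z,\ \alpha\neq-1),\\
Q_{-1,p}&=-\frac{(-\la)^p}{p!}\Big(\log\frac w\la+c_p-1\Big)-\frac{(\bla-\la)^p}{2^pp!},\\
Q_{\sv,p}&=-\frac{(-\la)^p}{p!}\Big(\log\frac w\la+c_p-1\Big)+\frac{\bla^p}{p!}\big(\log(w\bla)-c_p-1\big),\\
Q_{\su,p}&=\frac{\bla^{p+1}}{(p+1)!}.
\end{aligned}
\end{equation}
These functions are admissible on any simply connected open subset of $\cM_1$; another choice of the logarithms changes them by polynomials. By the main result of \cite{cm}, the principal hierarchy of the Frobenius manifold of \cite{cdm} consists of the fields $Z_{Q_{\alpha,p}}$, $\alpha\in\Z\cup\{\su,\sv\}$, $p\geq0$. One has $eQ_{\alpha,p+1}=Q_{\alpha,p}$ for all $\alpha$. Moreover, with $Q_{\su,-1}=1$,
\begin{equation}\label{hom}
\begin{gathered}
EQ_{\alpha,p}=(\alpha+p+1)Q_{\alpha,p}\quad(\alpha\in\Z),\\
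EQ_{\sv,p}=pQ_{\sv,p}+2Q_{\su,p-1},\qquad EQ_{\su,p}=(p+1)Q_{\su,p}.
\end{gathered}
\end{equation}

\section{The Poisson pencil}

We return to arbitrary $N,M$. A {\it local functional} is an integral $F=\int f\,dx$ of a differential polynomial, or of a power series in $\ep$ with such coefficients. As in \cite{cdm,cm} we require that its differential be represented by a pair of symbols $dF=(X,\bX)$, again differential polynomials:
\[
DF(a,\bar a)=\tr(Xa+\bX\bar a),\qquad (a,\bar a)\in V .
\]
The pair is defined modulo $V^\perp=\cH_{\leq-N}\oplus\cH_{>M}$. Put
\[
K=[L,X]+[\bL,\bX],\qquad S=LX+XL+\bL\bX+\bX\bL ,
\]
and define
\begin{align}
\ep P_1(X,\bX)&=\big(-[L,(X-\bX)_-]+K_{\leq0},\ [\bL,(X-\bX)_+]+K_{>0}\big),\label{P1}\\
2\ep P_2(X,\bX)&=\big([L,S_-+\zeta]-LK_{\leq0}-K_{\leq0}L,\label{P2}\\
&\qquad\ [\bL,\zeta-S_+]+\bL K_{>0}+K_{>0}\bL\big).\notag
\end{align}
The function $\zeta(x)$ is determined by $(\L^N-1)\zeta=(\L^N+1)\res K$. Only $\zeta_x$ enters \eq{P2}, so both operators are power series in $\ep$ whose coefficients are differential operators in $x$.

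These operators vanish on $V^\perp$, so any representative of $dF$ may be used. For $P_1$ this is immediate. For $P_2$, if $X\in\cH_{\leq-N}$ and $\bX=0$, then $K=K_{\leq0}$, we can take $\zeta=\res S=S_+$, and $[L,S]=LK+KL$. If $X=0$ and $\bX\in\cH_{>M}$, then $K=K_{>0}$, $S=S_+$, $\zeta=0$ and $[\bL,S]=\bL K+K\bL$.

\begin{prop}[\cite{carlet}, {\cite[Section 5]{wu}}]\label{p-pencil}
The formulas $\{F,G\}_i=DF(P_idG)$, $i=1,2$, define compatible Poisson brackets.
\end{prop}

For $N=M=1$ the tensor $P_1$ is, up to sign, the first tensor of \cite{carlet}. The tensor $P_2$ is the Dirac reduction to \eq{symb} of the quadratic bracket \cite{lp,or} of the $R$-matrix
\[
R(X,\bX)=(X_+-X_--2\bX_-,\ \bX_+-\bX_-+2X_+)
\]
used in \cite{wu}, which differs from that of \cite{carlet} by the substitution $\bX\mapsto-\bX$. The shift $(L,\bL)\mapsto(L-t,\bL+t)$ turns $P_2$ into $P_2+tP_1$. Our signs are those of \cite{cm}: for $N=M=1$ the limits $P_i^0=P_i|_{\ep=0}$ are the two Poisson structures of the Frobenius manifold.

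In \cite{carlet,wu} the Lax operators are formal series. This gives the Jacobi and compatibility identities on covectors that are Laurent polynomials in $z$, and they extend to $\cH^2$ by continuity. The bracket of two local functionals is again one. Indeed, by the symmetry of second variations, its differential is the sum of $D(dF)(P_idG)-D(dG)(P_idF)$ and of a term coming from the variation of $L,\bL$ in \eq{P1}, \eq{P2}.

\section{Weyl ordering}

In this Section $\la,\bla$ are arbitrary symbols, not necessarily of the form \eq{symb}. For a polynomial $\phi$, let $\wh\phi$ be obtained by replacing each monomial $\la^i\bla^j$ with the average of all words in $i$ letters $L$ and $j$ letters $\bL$. Equivalently, $\phi\mapsto\wh\phi$ is the linear map that takes $(a\la+b\bla)^n$ to $(aL+b\bL)^n$ for all $a,b\in\C$.

\begin{lemma}\label{l-weyl}
Let $\ell=a\la+b\bla$. There are universal polynomials $C_k(a,b)$ in the quantities $\pa_x^i(z\pa_z)^j\ell$, $i+j\geq1$, such that for every polynomial $\phi$
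\begin{equation}\label{weyl}
\wh\phi=\sum_{k\geq0}\ep^k\,C_k(\pa_\la,\pa_\bla)\,\phi ,
\end{equation}
where $\pa_\la,\pa_\bla$ act on $\phi$ only. Each monomial of $C_k$ contains exactly $k$ derivatives in $x$. Moreover $C_0=1$, and $C_k=0$ for odd $k$.
\end{lemma}

\pf
Write $\sum_n s^n\ell^{*n}/n!=e^{s\ell}C(s)$. Then $C(0)=1$ and
\[
\pa_sC=e^{-s\ell}\big(\ell*(e^{s\ell}C)\big)-\ell C=\sum_{k\geq1}\ep^kT_kC .
\]
Here $T_k$ is a differential operator whose coefficients are polynomial in $s$ and in the derivatives of $\ell$, and each of its terms has $k$ derivatives in $x$ in total. By induction on $k$, the coefficient of $\ep^k$ in $C$ is a polynomial in $s$ and in the derivatives of $\ell$. Let $C_k$ be its value at $s=1$. Then \eq{weyl} holds for the formal series $\phi=e^{a\la+b\bla}$ in $a,b$, hence for all monomials. Finally, $\ep\mapsto-\ep$ reverses the product and so fixes $\ell^{*n}$.
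\epf

For instance,
\[
C_2=\tfrac18\big(\ell''\ell_{xx}-(\ell'_x)^2\big)+\tfrac1{24}\big(\ell''\ell_x^2-2\ell'_x\ell'\ell_x+\ell_{xx}(\ell')^2\big).
\]
We take \eq{weyl} as the definition of $\wh\phi$ for an arbitrary holomorphic germ, and in particular for an admissible function. We also put
\[
\de_\phi\wh\psi=D\wh\psi\,\big(0,[\wh\phi,\bL]\big).
\]

\begin{prop}\label{p-id}
For any germs $\phi,\psi$ and any symbol $A$,
\begin{align}
&[L,\wh{\phi_\la}]+[\bL,\wh{\phi_\bla}]=0,\label{id1}\\
&L\wh{\phi_\la}+\wh{\phi_\la}L+\bL\wh{\phi_\bla}+\wh{\phi_\bla}\bL=2\wh{E\phi},\label{id2}\\
&D\wh\phi\,\big([A,L],[A,\bL]\big)=[A,\wh\phi],\label{id3}\\
&\de_\phi\wh\psi-\de_\psi\wh\phi=[\wh\phi,\wh\psi].\label{id4}
\end{align}
For admissible $\phi,\psi$,
\begin{equation}\label{id5}
d\tr\wh\phi=(\wh{\phi_\la},\wh{\phi_\bla}),\qquad d\tr\de_\phi\wh\psi=0 .
\end{equation}
\end{prop}

\pf
We read \eq{id5} as a statement about the Euler--Lagrange expressions of the densities $\wh\phi$ and $\de_\phi\wh\psi$ in the two independent variables $\log z$ and $x$. Then none of the identities involves a projection or an integral. At a given point $(z,x)$ and a given order in $\ep$, each of them depends only on a finite jet of $\phi$ and $\psi$ at $(\la(z,x),\bla(z,x))$. Replacing $\phi,\psi$ by Taylor polynomials, we may assume that they are polynomials.

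The powers $(\la+b\bla)^p$, with $b$ in any infinite set, span all polynomials. By linearity in $\phi$ and $\psi$ it is therefore enough to take
\[
\phi=(\la+b\bla)^p,\qquad\psi=(\la+c\bla)^q,\qquad b\neq c .
\]
Now $\wh{\phi_\la}=p(L+b\bL)^{p-1}$ and $\wh{\phi_\bla}=b\,\wh{\phi_\la}$. This gives \eq{id1}, \eq{id2} and, by the cyclicity of the trace, the first formula in \eq{id5}. Equation \eq{id3} is the Leibniz rule.

Since $\wh\phi$ commutes with $L+b\bL$, we have $[\wh\phi,L+c\bL]=(c-b)[\wh\phi,\bL]$. So the variation $(0,[\wh\phi,\bL])$ changes $L+c\bL$ by $\frac{c}{c-b}[\wh\phi,L+c\bL]$. The Leibniz rule, and the same argument with $\phi$ and $\psi$ exchanged, give
\[
\de_\phi\wh\psi=\frac{c}{c-b}\,[\wh\phi,\wh\psi],\qquad
\de_\psi\wh\phi=\frac{b}{c-b}\,[\wh\phi,\wh\psi].
\]
The difference of these equations is \eq{id4}. The first one shows that $\tr\de_\phi\wh\psi$ vanishes identically, which gives the second formula in \eq{id5}.
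\epf

\section{Lax representation of the extended flows}

For an admissible function $\phi$ we define a flow $\pa_\phi$ by
\begin{equation}\label{lax}
\ep\,\pa_\phi L=[-\wh\phi_-,L],\qquad \ep\,\pa_\phi\bL=[\wh\phi_+,\bL].
\end{equation}
The right hand sides take values in $\cH_{<N}$ and $\cH_{\geq-M}$, so the form \eq{symb} is preserved. Let $Y_\phi=(\pa_\phi L,\pa_\phi\bL)$. By Lemma \ref{l-weyl} this is a power series in $\ep^2$. Its leading term is $Z_\phi$, and the coefficient of $\ep^{2g}$ is a vector field of degree $2g+1$.

\begin{thm}\label{t-lax}
For any admissible $\phi,\psi$ the zero-curvature equation
\begin{equation}\label{zs}
\ep\,(\pa_\phi\wh\psi-\pa_\psi\wh\phi)=[\wh\phi_+,\wh\psi_+]-[\wh\phi_-,\wh\psi_-]
\end{equation}
holds, and the flows $\pa_\phi$ and $\pa_\psi$ commute.
\end{thm}

\pf
Write the second equation in \eq{lax} as $\ep\pa_\phi\bL=[-\wh\phi_-,\bL]+[\wh\phi,\bL]$. By \eq{id3},
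\begin{equation}\label{dpsi}
\ep\,\pa_\phi\wh\psi=-[\wh\phi_-,\wh\psi]+\de_\phi\wh\psi .
\end{equation}
By \eq{id4} the left hand side of \eq{zs} is then $[\wh\phi,\wh\psi]-[\wh\phi_-,\wh\psi]-[\wh\phi,\wh\psi_-]$, which equals the right hand side. Next, the Jacobi identity gives
\begin{align*}
\ep^2(\pa_\phi\pa_\psi-\pa_\psi\pa_\phi)L&=-\big[\ep(\pa_\phi\wh\psi-\pa_\psi\wh\phi)_-+[\wh\phi_-,\wh\psi_-],L\big],\\
\ep^2(\pa_\phi\pa_\psi-\pa_\psi\pa_\phi)\bL&=\big[\ep(\pa_\phi\wh\psi-\pa_\psi\wh\phi)_+-[\wh\phi_+,\wh\psi_+],\bL\big].
\end{align*}
These expressions vanish by the two projections of \eq{zs}.
\epf

For $N=M=1$ the choices $\phi=\la^q$ and $\phi=-\bla^q$ give the equations \eq{ut}. The translation in $x$ is also among the flows.

\begin{lemma}\label{l-x}
On $\cM_1$ we have $Y_{\log\la\bla}=u_x$ and $Y_1=Y_{1/\la}=Y_{1/\bla}=0$.
\end{lemma}

\pf
By the condition on the winding numbers, $\la$ has no zeros in $|z|\geq1$ and $z\bla$ has none in $|z|\leq1$. For $\phi=\log\la$, the terms with $k>0$ in \eq{weyl} are polynomials in the quotients $\pa_x^i(z\pa_z)^j\la/\la\in\cH_{\leq0}$. Each monomial has a factor with $i>0$, and such a factor lies in $\cH_-$. The analogous quotients for $\bla$ lie in $\cH_+$. Hence, locally on the circle and with suitable branches,
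\[
\big(\wh{\log\la\bla}\big)_-=\wh{\log\la}-\log z,\qquad \big(\wh{\log\la\bla}\big)_+=\wh{\log\bla}+\log z .
\]
By \eq{id1}, $\wh{f(\la)}$ commutes with $L$ and $\wh{f(\bla)}$ commutes with $\bL$ for any germ $f$. Since $[\log z,\cdot\,]=\ep\pa_x$, the first claim follows. In the same way $\wh{1/\la}$ takes values in $\cH_-$ and commutes with $L$, while $\wh{1/\bla}$ and $1$ take values in $\cH_+$ and commute with $\bL$. So their flows vanish.
\epf

\section{Hamiltonian representation and tau structure}

We define the densities and the Hamiltonians by
\[
h_\phi=\res\wh\phi,\qquad H_\phi=\tr\wh\phi .
\]

\begin{thm}\label{t-ham}
For any admissible $\phi,\psi$ on $\cU$,
\begin{gather}
P_1dH_\phi=Y_{e\phi},\qquad P_2dH_\phi=Y_{E\phi},\label{ham}\\
\pa_\phi h_\psi=\pa_\psi h_\phi.\label{tau}
\end{gather}
If $\cU$ is simply connected, then $\pa_\phi h_\psi=\pa_x\Omega_{\phi\psi}$, where $\Omega_{\phi\psi}$ is a power series in $\ep^2$ with differential polynomial coefficients. In this case the $H_\phi$ are in involution with respect to both brackets.
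\end{thm}

\pf
By \eq{id5} we can take $(X,\bX)=(\wh{\phi_\la},\wh{\phi_\bla})$ in \eq{P1} and \eq{P2}. Then $K=0$ by \eq{id1}, so $\zeta=0$. Also $X-\bX=-\wh{e\phi}$, and $S=2\wh{E\phi}$ by \eq{id2}. This proves \eq{ham}. Both commutators on the right of \eq{zs} have zero residue, which proves \eq{tau}.

By \eq{dpsi} and \eq{id5}, every homogeneous component $f$ of $\pa_\phi h_\psi$ has zero variational derivative. We show that $f$ is a total derivative. If it has degree one, then $f=a(u)[u_x]$ for a closed one-form $a$, which is exact on $\cU$.

Let $f$ have degree $m>1$. Integration by parts gives an identity $Df(A)=\pa_x\sum_ib_i[\pa_x^iA]$. For $A=xu_x$, by \eq{euler}, it takes the form
\[
x\pa_xf+mf=\pa_x(xg+\tilde g),
\]
where $g$ and $\tilde g$ are differential polynomials of degrees $m$ and $m-1$. The coefficients of $x$ give $\pa_xg=\pa_xf$, so $g=f$. What remains is $(m-1)f=\pa_x\tilde g$.

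Finally, $\{H_\psi,H_\phi\}_1=\int\pa_{e\phi}h_\psi\,dx=0$, and the same holds for the second bracket with $E$ in place of $e$.
\epf

Fix the integration constants so that $\Omega_{\phi\psi}=\Omega_{\psi\phi}$. The difference $\pa_\chi\Omega_{\phi\psi}-\pa_\phi\Omega_{\chi\psi}$ has only terms of positive degree and is annihilated by $\pa_x$, so it is zero. Every formal solution therefore has a tau function, defined by $\ep^2\pa_\phi\pa_\psi\log\tau=\Omega_{\phi\psi}$.

Specializing to the functions \eq{Q} we obtain the solution of the problem posed in \cite{cm}.

\begin{thm}\label{t-main}
Let $N=M=1$ and let $\cU\subset\cM_1$ be open and simply connected. The equations
\begin{equation}\label{ext}
\ep\frac{\pa L}{\pa t^{\alpha,p}}=[-(\wh Q_{\alpha,p})_-,L],\qquad
\ep\frac{\pa\bL}{\pa t^{\alpha,p}}=[(\wh Q_{\alpha,p})_+,\bL],
\end{equation}
for $\alpha\in\Z\cup\{\su,\sv\}$ and $p\geq0$, define commuting flows with the following properties.
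\begin{enumerate}
\item Their dispersionless limit is the principal hierarchy. The Ueno--Takasaki flows \eq{ut} are finite linear combinations of them, and $\pa/\pa t^{\sv,0}=\pa_x$.
\item The densities $h_{\alpha,p}=\res\wh Q_{\alpha,p+1}$, $p\geq-1$, are tau-symmetric:
\[
\frac{\pa h_{\alpha,p-1}}{\pa t^{\beta,q}}=\frac{\pa h_{\beta,q-1}}{\pa t^{\alpha,p}} .
\]
\item Each flow is Hamiltonian for both brackets. With $H_{\alpha,p}=\int h_{\alpha,p}\,dx$ we have $\pa/\pa t^{\alpha,p}=\{\cdot,H_{\alpha,p}\}_1$. The $H_{\alpha,-1}$ are Casimirs of the first bracket, and for $p\geq-1$
\begin{align*}
\{\cdot,H_{\alpha,p}\}_2&=(\alpha+p+2)\{\cdot,H_{\alpha,p+1}\}_1\qquad(\alpha\in\Z),\\
\{\cdot,H_{\sv,p}\}_2&=(p+1)\{\cdot,H_{\sv,p+1}\}_1+2\{\cdot,H_{\su,p}\}_1,\\
\{\cdot,H_{\su,p}\}_2&=(p+2)\{\cdot,H_{\su,p+1}\}_1 .
\end{align*}
\end{enumerate}
\end{thm}

\pf
The functions $Q_{\alpha,p}$ with $\alpha\geq0$ and $Q_{\su,p}$ span the polynomials without constant term. We have $Q_{\sv,0}=\log\la\bla$, and each $eQ_{\alpha,0}$ is a linear combination of $1$, $1/\la$ and $1/\bla$.

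Each $Q_{\alpha,p}$ is the image under $E$ of an admissible function. This follows from \eq{hom}, except for $Q_{\sv,0}$ and for the functions $Q$ with $EQ=0$. In these cases $EQ_{\sv,0}=2$ gives $Q_{\sv,0}=E(\frac14Q_{\sv,0}^2)$ and $Q=E(\frac12QQ_{\sv,0})$.

All the statements now follow from Theorems \ref{t-lax} and \ref{t-ham}, Lemma \ref{l-x} and \eq{hom}.
\epf

\section{Uniqueness}

Let $N,M$ be arbitrary again. We call a pair $(u,u_x)\in\cM\times V$ {\it generic} if the following conditions hold.
\begin{enumerate}
\item[(G1)] The map $z\mapsto(\la,\bla)$ is injective on the circle, and its image $\Gamma\subset\C^2$ satisfies $\oint_\Gamma\bla\,d\la\neq0$.
\item[(G2)] The function $\{\la,\bla\}$ has no zeros on the circle.
\item[(G3)] We have $\bu_{-M}\neq0$. The zeros of $\la'$ in $|z|\geq1$ are simple, lie off the circle and are not zeros of $\la_x$. The same holds for $\bla'$ and $\bla_x$ in $0<|z|\leq1$.
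\end{enumerate}

The generic pairs form an open set, and this set is dense. To see the density, make $\bu_{-M}\neq0$ and replace $u$ by $(\la+c_1/z,\bla+c_2z)$. A double point on the circle forces $(c_1,c_2)$ to be a pair of difference quotients, and these pairs lie in a smooth image of a real two-dimensional torus. The integral in (G1) is a nonconstant polynomial in $(c_1,c_2)$. The zeros in (G3) are simple and off the circle if $c_1$ and $-c_2$ are regular values of $z\la'$ and $\bla'/z$ that are not attained on the circle. So only a set of measure zero in $\C^2$ is excluded. Now add a pair of constants to $(\la_x,\bla_x)$. The remaining conditions exclude a real one-parameter family of complex lines and finitely many further lines, again a set of measure zero.

Let $\cO(\Gamma)$ be the space of functions holomorphic near $\Gamma$. When $(u,u_x)$ is generic these are exactly the functions admissible near $u$. A real analytic simple closed curve in $\C^2$ is polynomially convex if some entire one-form has nonzero integral over it (\cite{wermer}; see \cite[Theorem 6.1]{is}). By the Oka--Weil theorem \cite{stout}, condition (G1) therefore implies:
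\begin{equation}\label{runge}
\text{each $\phi\in\cO(\Gamma)$ is a limit of polynomials, uniformly near $\Gamma$.}
\end{equation}

A {\it generic curve} is a polynomial map $x\mapsto u(x)\in\cM$ whose $1$-jet at $x=0$ is generic. For such a curve, $\Gamma$ refers to $u(0)$.

\begin{lemma}\label{l-trans}
Given a generic curve, $A\in V[x]$ and $n\geq1$, there is $\phi\in\cO(\Gamma)$ such that $Z_\phi=A+O(x^n)$ along the curve. It can be chosen so that its partial derivatives on $\Gamma$, viewed as elements of $\cH$, are holomorphic functions of the data, linear in $A$ and polynomial in $u_{xx}(0),u_{xxx}(0),\dots$
\end{lemma}

\pf
By (G1) and (G2), the map $(z,x)\mapsto(\la,\bla)$ is a biholomorphism from a neighbourhood of $\{|z|=1,\ x=0\}$ onto a neighbourhood of $\Gamma$. So every $f\in\cH[x]$ has the form $\phi(\la,\bla)$ with $\phi\in\cO(\Gamma)$. Writing $A=(a,\bar a)$, we have to solve modulo $x^n$ the two independent equations
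\[
\{-f_-,\la\}=a,\qquad \{f_+,\bla\}=\bar a .
\]

The second equation is $f'\bla_x-f_x\bla'=\bar a$, for an unknown $f\in\cH_+[x]$. Let $z_i$ be the zeros of $\bla'|_{x=0}$ in the disc. Since $z_i\bla_x(z_i,0)\neq0$, the equation can be solved for $\pa_zf$ near $(z_i,0)$. It therefore has a unique solution $f^i\in\C[[z-z_i,x]]$ that vanishes on $z=z_i$. By Hermite interpolation choose $g\in\C[z,x]$ congruent to each $f^i$ modulo $(z-z_i)^{2n+2}$ and $x^{n+1}$. Then, for $k<n$, the coefficient $r_k$ of $x^k$ in $\bar a-\{g,\bla\}$ vanishes at each $z_i$ to order at least $2n+1$.

We look for $f=g+\sum_{k=1}^nx^kg_k(z)$. The coefficient of $x^k$, $0\leq k<n$, in the equation is
\[
(k+1)\,\bla'|_{x=0}\;g_{k+1}=-r_k+\dots,
\]
where the dots are a linear combination of $g_j$ and $g_j'$, $1\leq j\leq k$, with coefficients in $\cH_{\geq-M}$. By induction, $g_k$ vanishes at each $z_i$ to order at least $2(n-k)+2$: the right hand side then vanishes to order at least $2(n-k)+1$, and the division loses one order. Each $g_k$ is regular at $z=0$, because $\bla'$ has a pole of order exactly $M$ there. Thus $g_k\in\cH_+$.

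The first equation is solved in the same way in $|z|\geq1$, with $g\in z^{-1}\C[z^{-1},x]$. There the right hand sides are $O(z^{N-1})$ and $\la'\sim Nz^N$ at infinity, so $g_k\in\cH_-$.

The points $z_i$ depend holomorphically on $u(0)$. All the steps are linear in $A$, and we divided only by quantities that depend on the $1$-jet of the curve. Finally, the derivatives of $\phi$ on $\Gamma$ are obtained from $f$ by applying $\pa_\la=\{\cdot,\bla\}/\{\la,\bla\}$ and $\pa_\bla=\{\la,\cdot\}/\{\la,\bla\}$ and setting $x=0$. This proves the last statement.
\epf

In particular, along a generic curve the rescaling of $x$ agrees to any given order with one of the flows. The next Lemma uses this to recover the grading from the Lie bracket.

\begin{lemma}\label{l-dil}
Let $n\geq2$, $\kappa,\kappa_0\in\C$ and $\chi\in\cO(\Gamma)$. Suppose that $Z_\chi=(\kappa x+\kappa_0)u_x+O(x^n)$ along a generic curve. Let $A$ be a $V$-valued holomorphic function of $u,\dots,\pa_x^{n-1}u$, defined near the jet of the curve and homogeneous of degree $m$. Then, at $x=0$,
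\[
\lb Z_\chi,A\rb=\kappa(m-1)A .
\]
\end{lemma}

\pf
By \eq{euler}, $DA(Z_\chi)=\kappa mA+\kappa_0\pa_xA$ at $x=0$. By Lemma \ref{l-trans} there is $\psi$ with $Z_\psi=A+O(x^2)$ along the curve. The fields $Z_\chi$ and $Z_\psi$ are of first order, and they commute by Theorem \ref{t-lax}. Hence, at $x=0$,
\[
DZ_\chi(A)=DZ_\chi(Z_\psi)=DZ_\psi(Z_\chi)=\kappa Z_\psi+\kappa_0\pa_xZ_\psi=\kappa A+\kappa_0\pa_xA .
\]
Subtracting gives the claim.
\epf

A {\it deformation} of a vector field $A_0$ of degree one is a series $\sum_{k\geq0}\ep^kA_k$, where $A_k$ is a vector field of degree $k+1$. It is {\it bi-Hamiltonian} if it equals $P_1dF=P_2dG$ for some local functionals $F,G$.

\begin{thm}\label{t-uniq}
Two deformations of the same vector field on an open set $\cU\subset\cM$ coincide in each of the following cases:
\begin{enumerate}
\item both commute with $Y_\phi$ for every polynomial $\phi$;
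\item both are bi-Hamiltonian.
\end{enumerate}
In particular, \eq{ext} is the only deformation of the principal hierarchy that is bi-Hamiltonian with respect to $P_1$ and $P_2$.
\end{thm}

\pf
Suppose that the difference is $B=\ep^kA+O(\ep^{k+1})$, with $A\neq0$ of degree $k+1\geq2$. We first show that in both cases
\begin{equation}\label{comm}
\lb A,Z_\phi\rb=0\qquad\text{for all polynomials $\phi$.}
\end{equation}
In the first case this is the leading term of the hypothesis.

In the second case $B$ is Hamiltonian for both brackets, so the Jacobi identity gives $\lb B,P_idH_\phi\rb=P_i\,d\big(DH_\phi(B)\big)$. Let $I_\phi$ be the coefficient of $\ep^k$ in $DH_\phi(B)$. It is a local functional of degree $k+1$. By \eq{ham},
\begin{equation}\label{lenard}
\lb A,Z_{e\phi}\rb=P_1^0dI_\phi,\qquad \lb A,Z_{E\phi}\rb=P_2^0dI_\phi .
\end{equation}

We claim that $P_1^0dI_\phi=0$ implies $dI_\phi=0$. Represent covectors by elements of $\cH_{>-N}\oplus\cH_{\leq M}$. The coefficient of $\pa_x$ in the first order operator $P_1^0$ is
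\[
\eta(X,\bX)=\big(-\la'(X-\bX)_-+(\la'X+\bla'\bX)_{\leq0},\ \bla'(X-\bX)_++(\la'X+\bla'\bX)_{>0}\big).
\]
This map is injective on the dense set where $w'\not\equiv0$ and $\bu_{-M}\neq0$. Indeed, the sum of its two components is $w'(X_++\bX_-)$, so on the kernel $X_+=\bX_-=0$. The first component then reduces to $-(\la'X)_{>0}+(\bla'\bX)_{\leq0}$. Looking at the highest term of $X$ and the lowest term of $\bX$ we find $X=\bX=0$.

If $dI_\phi\neq0$, let $\pa_x^ru$ be the highest derivative on which it depends. Since the degree is positive, $r\geq1$. The derivative of $P_1^0dI_\phi$ with respect to $\pa_x^{r+1}u$ is obtained by applying $\eta$ to the derivative of $dI_\phi$ with respect to $\pa_x^ru$, so it is not zero. This proves the claim.

By the claim and \eq{lenard}, if $A$ commutes with $Z_{e\phi}$ then it commutes with $Z_{E\phi}$. For $\phi=w^q\bla^p$ we have $e\phi=pw^q\bla^{p-1}$ and $E\phi=(p+q)\phi$. Since $Z_1=0$, induction on $p$ proves \eq{comm}.

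Now take a generic curve with $u(0)\in\cU$. By \eq{runge} and continuity, \eq{comm} holds at $x=0$ for all $\phi\in\cO(\Gamma)$. By Lemma \ref{l-trans} there is $\chi$ with $Z_\chi=xu_x+O(x^{k+2})$. Lemma \ref{l-dil} gives $kA=\lb Z_\chi,A\rb=0$ at $x=0$. So $A$ vanishes on a dense set of jets, a contradiction.
\epf

For example, take $N=M=1$ and replace $\wh\phi$ in \eq{lax} by $L\bL$, as in \cite{bx,avm}. The result is a deformation of $Z_{\la\bla}$. Since $L\bL=\wh{\la\bla}+\frac12[L,\bL]$, its second component has the term $\frac\ep2\{\{\la,\bla\}_+,\bla\}$, which is nonzero for $\la=z$, $\bla=z^{-1}+x^2$. So this flow differs from the bi-Hamiltonian flow $Y_{\la\bla}$, and by Theorem \ref{t-uniq} it is not bi-Hamiltonian.

\section{Quasi-triviality and string equations}

A {\it quasi-polynomial} vector field is a $V$-valued holomorphic function of a finite jet of $u$ that is defined whenever $(u,u_x)$ is generic and is polynomial in $u_{xx},u_{xxx},\dots$. The changes of variables generated by such fields are the analogue of the quasi-Miura transformations of \cite{dz,dlz1}. We write $\ad B=\lb B,\cdot\,\rb$.

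\begin{thm}\label{t-quasi}
There are quasi-polynomial vector fields $B_g$ of degree $2g$, $g\geq1$, such that for every admissible $\phi$
\[
\cdots\, e^{\ep^6\ad B_3}\,e^{\ep^4\ad B_2}\,e^{\ep^2\ad B_1}\,Y_\phi=Z_\phi .
\]
\end{thm}

\pf
Suppose that the first $g-1$ exponentials bring all the $Y_\phi$ to the form $Z_\phi+\ep^{2g}c(\phi)+O(\ep^{2g+2})$. Each coefficient of this series is a holomorphic function of a finite jet of $u$ and of finitely many partial derivatives of $\phi$, evaluated at $(\la,\bla)$. It is linear in the latter and polynomial in $u_{xx},u_{xxx},\dots$. This holds for $Y_\phi$ by Lemma \ref{l-weyl}, and it is preserved by brackets with quasi-polynomial fields.

The field $c(\phi)$ has degree $m=2g+1$. Fix $n\geq2$ larger than the order of the jet on which it depends. The commutativity of the flows gives
\begin{equation}\label{cocycle}
\lb Z_\phi,c(\psi)\rb=\lb Z_\psi,c(\phi)\rb .
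\end{equation}

Take a generic curve and choose $\chi$ with $Z_\chi=xu_x+O(x^{n+1})$ along it. By \eq{cocycle} and Lemma \ref{l-dil}, for every $\psi\in\cO(\Gamma)$ we have at $x=0$
\begin{equation}\label{hom1}
\lb Z_\psi,c(\chi)\rb=(m-1)\,c(\psi).
\end{equation}
If $Z_\psi=\kappa_0u_x+O(x^n)$, the left hand side vanishes by Lemma \ref{l-dil}, and so $c(\psi)=0$ at $x=0$.

The case $\kappa_0=0$ shows that $c(\psi)$ depends on $\psi$ only through $\pa_x^iZ_\psi$, $i<n$. By Lemma \ref{l-trans} these quantities take arbitrary values. Hence
\[
c(\psi)=\cR Z_\psi,\qquad \cR=\sum_{i<n}R_i\pa_x^i ,
\]
for unique linear operators $R_i$ on $V$ that depend on the $n$-jet of $u$. By the last statement of Lemma \ref{l-trans} they are holomorphic, and polynomial in $u_{xx},u_{xxx},\dots$. By uniqueness, $R_i$ is homogeneous of degree $m-1-i$. The case $\kappa_0=1$ shows that $\cR u_x=0$. Therefore
\[
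B=\cR(xu_x)=\sum_{1\leq i<n} i\,R_i\,\pa_x^iu
\]
is a quasi-polynomial vector field of degree $m-1$, with no explicit dependence on $x$.

It remains to compute $\lb Z_\psi,B\rb$. Put $T=Z_\chi-xu_x$, so that $c(\chi)-B=\cR T$. Along the chosen curve we have $T=O(x^{n+1})$ and $\cR T=O(x^2)$. By \eq{euler} and the commutativity of $Z_\psi$ and $Z_\chi$, we also have there
\[
DT(Z_\psi)=DZ_\psi(Z_\chi)-x\pa_xZ_\psi=Z_\psi+DZ_\psi(T)=Z_\psi+O(x^n).
\]
So in the expression
\[
\lb Z_\psi,\cR T\rb=\big(D\cR(Z_\psi)\big)T+\cR\big(DT(Z_\psi)\big)-DZ_\psi(\cR T)
\]
only the middle term survives at $x=0$, and it equals $\cR Z_\psi=c(\psi)$. Subtracting this from \eq{hom1} we obtain
\[
\lb Z_\psi,B\rb=(m-2)\,c(\psi).
\]
The curve was arbitrary, so this identity holds on all generic jets. Thus $B_g=B/(2g-1)$ removes the term $\ep^{2g}c(\psi)$ for all $\psi$ at once.
\epf

Solutions of the hierarchy can be obtained from Euler--Lagrange equations, as in \cite{dz}. The equations below extend the string equations of the Toda hierarchy (see \cite{tt}) to all the flows \eq{lax}.

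\begin{prop}\label{p-string}
Let $\phi_0,\dots,\phi_r$ be admissible near a point $u^0\in\cM$ with $\bu_{-M}\neq0$. Suppose that $u^0$ is a critical point of $\res\phi_0$ and that the Hessian $V\to\cH^2/V^\perp$ at $u^0$ is bijective. Put $\phi=\phi_0+\sum_it_i\phi_i$. Then the equations
\begin{equation}\label{string}
\big(\wh{\phi_\la}\big)_{>-N}=0,\qquad \big(\wh{\phi_\bla}\big)_{\leq M}+\frac{x\,z^M}{M\bu_{-M}}=0
\end{equation}
have a unique solution in formal power series in $x,t_1,\dots,t_r,\ep$ with constant term $u^0$. This solution satisfies $\pa u/\pa t_i=Y_{\phi_i}$.
\end{prop}

\pf
By \eq{id5}, the left hand side $\cG$ of \eq{string} is the variational derivative of the density $s=h_\phi+\frac xM\log\bu_{-M}$. At $\ep=0$ the operator $D\cG$ contains no derivatives in $x$, and at $x=t=0$ it reduces to the Hessian. So the equation $\cG=0$ has a unique solution, found by induction on the power of $\ep$ and, for each power, on the degree in $x,t$. For the same reason $D\cG$ is injective on formal series.

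The coefficient of $z^{-M}$ in \eq{lax} gives
\[
\ep\,\pa_{\phi_i}\log\bu_{-M}=(\L^{M/2}-\L^{-M/2})h_{\phi_i}.
\]
Hence $\frac xM\pa_{\phi_i}\log\bu_{-M}$ equals $-h_{\phi_i}$ up to a total derivative. Let $\pa_{t_i}$ denote the derivative with respect to the explicit dependence on $t_i$. By Theorem \ref{t-ham}, $(\pa_{t_i}+\pa_{\phi_i})s$ is a total derivative. Taking its variational derivative we get
\[
\pa_{t_i}\cG+D\cG(Y_{\phi_i})+(DY_{\phi_i})^*\cG=0 .
\]
On the solution we have $\cG=0$ and $\pa_{t_i}\cG+D\cG(\pa u/\pa t_i)=0$. Therefore $D\cG(\pa u/\pa t_i-Y_{\phi_i})=0$, and the claim follows by injectivity.
\epf

For $N=M=1$ the hypotheses hold, for example, for $u^0=(z,z^{-1})$ and $\phi_0=\la\bla-\log\la\bla$.

\section{Conclusion}

Weyl ordering of the two Lax operators turns the principal hierarchy of the two-dimensional Toda Frobenius manifold into a dispersive hierarchy. This hierarchy contains the Ueno--Takasaki flows, is bi-Hamiltonian, tau-symmetric and quasi-trivial, and is the only bi-Hamiltonian deformation for the $R$-matrix pencil. The results for general $(N,M)$ apply to the pencils underlying the Frobenius manifolds of \cite{wz}.

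One of the axioms of \cite{dz} has not been considered here, namely the linear action of the Virasoro symmetries on the tau function. The Virasoro operators now involve sums over infinitely many primary fields, and these sums would have to be regularized first.

The identities of Proposition \ref{p-id} do not depend on the splitting of the algebra of symbols. We expect that they can also be used for the Frobenius manifolds of \cite{wx,mwz}. Finally, our flows are formal series in $\ep$, as in \cite{dz,cdz}, and it would be useful to know which of the non-polynomial ones have a meaning at a fixed value of $\ep$.

\end{document}
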